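\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{maintheo}{Theorem \ref{theo:main}}
\newtheorem*{maincor}{Corollary \ref{cor:rank}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cS{{\mathcal S}}
\def\cW{{\mathcal W}}
\def\bs{{\boldsymbol{\sigma}}}
\def\bt{{\boldsymbol{\tau}}}
\def\bp{{\boldsymbol{\phi}}}

\begin{document}
\title[Rigid hulls and symbolic factors]{Rigid hulls and symbolic factors of $\cS$-adic subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

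\begin{abstract}
Espinoza proved that if a subshift is generated by an everywhere growing and proper directive sequence of alphabet rank $K$, then each of its aperiodic symbolic factors is generated by an everywhere growing, proper and recognizable sequence of alphabet rank at most $K$. We give a short, self-contained proof. At each level, we replace the generating words by the basis of the smallest monoid that contains them and in which two cuttings of a bi-infinite word can always be superposed. Recognizability is then immediate, while the rank bound, properness and growth each follow from the minimality of this monoid. The resulting morphisms are recognizable even on the full shift.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Herman, Putnam and Skau \cite{HPS92}, every minimal Cantor system is conjugate to the Vershik map of an ordered Bratteli diagram. The system has \emph{topological rank} at most $K$ if the diagram can be chosen with at most $K$ vertices on each level. Systems of finite rank are either odometers or subshifts \cite{DM08}. Donoso, Durand, Maass and Petite described the latter in terms of sequences of substitutions.

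\begin{theo}[{\cite[Section 4]{DDMP21}}]\label{theo:DDMP}
An infinite minimal subshift has topological rank at most $K$ if and only if it is conjugate to the subshift generated by a proper, primitive and recognizable directive sequence of alphabet rank at most $K$.
\end{theo}

They asked whether finite rank passes to symbolic factors. A factor inherits a directive sequence at once, but that sequence need not be recognizable, and the problem is to repair this without enlarging the alphabets. The question was answered affirmatively by Espinoza, in an early version of \cite{Esp23}, and by Golestani and Hosseini \cite{GH22}, who obtained the bound $3K$ from the premorphisms of \cite{AEG21}. Espinoza then found the optimal bound, which does not require minimality.

\begin{theo}[\cite{Esp23}]\label{theo:main}
Let $X$ be the subshift generated by an everywhere growing and proper directive sequence of alphabet rank $K$. Every aperiodic subshift factor of $X$ is generated by an everywhere growing, proper and recognizable directive sequence of alphabet rank at most $K$.
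\end{theo}

\begin{cor}[\cite{Esp23}]\label{cor:rank}
An aperiodic subshift factor of a minimal subshift of topological rank $K$ has topological rank at most $K$.
\end{cor}

The proof in \cite{Esp23}, the only earlier proof of Theorem \ref{theo:main} that we know, has two stages. First, return words to suitable clopen sets give a recognizable sequence, with no control on its alphabets, and this sequence is linked to the original one by a commutative diagram. Second, the sequences are contracted until the morphisms have very long common prefixes and suffixes, and the alphabets are reduced by a chain of lemmas on word equations. B\'eal, Perrin, Restivo and Steiner \cite{BPRS} later gave a simple proof that a sequence of finite alphabet rank is \emph{eventually} recognizable for aperiodic points, improving on \cite{BSTY19}. That result leaves the non-recognizable levels in place, and these are the levels that matter here.

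We replace both stages by one construction. Call a monoid of words \emph{rigid} if, whenever a bi-infinite word is cut in two ways into elements of the monoid, making all the cuts at once again gives elements of the monoid. Rigidity is preserved by intersections, so each set of words lies in a smallest rigid monoid, its \emph{rigid hull}. The new directive sequence is read off the bases of the hulls of the sets $\sigma_0\cdots\sigma_{n-1}(\cA_n)$, and it is recognizable because a basis element cannot be cut further. To prove each of the other three properties (small alphabets, properness and growth) we exhibit one rigid monoid that contains the hull.

The proof of Theorem \ref{theo:main} quotes only the Curtis--Hedlund--Lyndon Theorem. It uses no return word coding, no periodicity lemma and no recognizability theorem. It also gives a little more than is asked: the new morphisms are recognizable on the full shift, and the bound on the alphabets holds level by level (Proposition \ref{prop:main}). We prove the theorem in the detailed form of \cite[Section 4]{Esp23}, which includes a factor between the directive sequences. The results of that paper on coalescence, fibers and the number of factors are not revisited.

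The method is borrowed from the theory of codes. Taking the smallest monoid in a class closed under intersection, and bounding its basis by looking at first factors, is the classical proof of the defect theorem by Berstel, Perrin, Perrot and Restivo \cite{BPPR79}. Lemma \ref{lem:hull} is that argument applied to rigid monoids, which are a variant of the monoids generated by circular codes (Remark \ref{rem:circular}). Related defect theorems are due to Guesnet \cite{Gue00}, for codes with finite interpreting delay, and to Karhum\"aki, Ma\v{n}uch and Plandowski \cite{KMP03}, for bi-infinite words. Defect theorems were applied to recognizability in \cite{DDMP21,BPR23,BPRS}. Lemmas \ref{lem:limit} and \ref{lem:onto} and the use of the local code in Subsection \ref{subsec:subshifts} are routine steps that also appear in \cite{Esp23}; we include their proofs. What we add is the observation that rigid hulls inherit properness and growth, so that they solve the whole problem in one step.

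\subsection{Organization}
Section \ref{sec:prelim} fixes the terminology. Section \ref{sec:words} contains three lemmas on rigid monoids. In Section \ref{sec:rank} we apply them to directive sequences and deduce Theorem \ref{theo:main} and Corollary \ref{cor:rank}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and subshifts}
We let $\N=\{0,1,\dots\}$. Alphabets are finite and non-empty. We write $\cA^+$ for the set of non-empty words over $\cA$, $1$ for the empty word, and $\cA^*=\cA^+\cup\{1\}$. If $\cW\subseteq\cA^+$, then $\cW^*$ is the monoid generated by $\cW$ and $\langle\cW\rangle$ is the least length of a word of $\cW$. For $y\in\cA^\Z$ we put $y_{[i,j)}=y_i\cdots y_{j-1}$.

A \emph{subshift} is a closed subset of $\cA^\Z$ that is invariant under the shift $T$ and its inverse. It is \emph{aperiodic} if it has no finite orbit. A \emph{factor map} $\pi\colon X\to Y$ is a continuous surjection commuting with $T$. For subshifts $X\subseteq\cA^\Z$ and $Y\subseteq\cB^\Z$, the Curtis--Hedlund--Lyndon Theorem \cite[Theorem 6.2.9]{LM95} provides $r\in\N$ and a \emph{local code} $\psi\colon\cA^{2r+1}\to\cB$ such that $\pi(x)_i=\psi(x_{i-r}\cdots x_{i+r})$ for all $x\in X$ and $i\in\Z$.

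\begin{defi}
A \emph{cutting} of $y\in\cA^\Z$ is a set $S\subseteq\Z$ that is unbounded above and below. Its \emph{pieces} are the words $y_{[i,j)}$, where $i<j$ are consecutive elements of $S$. It is a \emph{$\cW$-cutting} if all its pieces belong to the set $\cW\subseteq\cA^*$. We denote by $\Omega(\cW)$ the set of points having a $\cW$-cutting.
\end{defi}

\subsection{Morphisms}
A morphism $\sigma\colon\cA^+\to\cB^+$ acts on $\cA^\Z$ by concatenation, with the image of $x_0$ starting at position $0$. The set $\Omega(\sigma(\cA))$ is a finite union of shifts of $\sigma(\cA^\Z)$, and is therefore compact.

We call $\sigma$ \emph{$r$-proper} if the words $\sigma(a)$, $a\in\cA$, have a common prefix of length $r$ and a common suffix of length $r$, and \emph{proper} if it is $1$-proper. We call it \emph{letter-onto} if each letter of $\cB$ occurs in some $\sigma(a)$, and \emph{positive} if each letter of $\cB$ occurs in every $\sigma(a)$.

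A \emph{centered $\sigma$-factorization} of $y\in\cB^\Z$ is a pair $(k,x)\in\Z\times\cA^\Z$ with $y=T^k\sigma(x)$ and $0\le k<|\sigma(x_0)|$. Given a subshift $X\subseteq\cA^\Z$, the pair $(X,\sigma)$ is \emph{recognizable} if no $y$ has two centered $\sigma$-factorizations with $x\in X$. If this holds for $X=\cA^\Z$, and hence for all $X$, then $\sigma$ is \emph{fully recognizable}. When $\sigma$ is injective on letters, a centered $\sigma$-factorization is determined by the $\sigma(\cA)$-cutting that it induces. In that case, $\sigma$ is fully recognizable as soon as every point has at most one $\sigma(\cA)$-cutting.

\subsection{$\cS$-adic subshifts}
Let $\bs=(\sigma_n\colon\cA_{n+1}^+\to\cA_n^+)_{n\in\N}$ be a \emph{directive sequence}, that is, a sequence of composable morphisms. We write $\sigma_{[n,N)}=\sigma_n\cdots\sigma_{N-1}$, which is the identity when $N=n$, and
\[
\cW_n=\cW_n(\bs)=\sigma_{[0,n)}(\cA_n).
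\]
The subshift $X_\bs^{(n)}$ consists of the points of $\cA_n^\Z$ each of whose subwords occurs in $\sigma_{[n,N)}(a)$ for some $N>n$ and $a\in\cA_N$. The subshift \emph{generated} by $\bs$ is $X_\bs=X_\bs^{(0)}$, and the \emph{alphabet rank} of $\bs$ is $\liminf_n\#\cA_n$. A \emph{contraction} of $\bs$ is a sequence $(\sigma_{[n_k,n_{k+1})})_{k\in\N}$ with $0=n_0<n_1<\cdots$. We will only contract finitely many initial morphisms, which does not affect the alphabet rank.

The sequence is \emph{everywhere growing} if $\langle\cW_n\rangle\to\infty$, \emph{primitive} if for each $n$ some $\sigma_{[n,N)}$ with $N>n$ is positive, and \emph{recognizable} if all the pairs $(X_\bs^{(n+1)},\sigma_n)$ are recognizable. It is \emph{proper}, \emph{letter-onto} or \emph{fully recognizable} if every $\sigma_n$ is.

Suppose that $\bs$ is proper. Let $p_n,s_n\in\cW_n$ be the images under $\sigma_{[0,n)}$ of the common first letter and the common last letter of the words $\sigma_n(a)$. Then
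\begin{equation}\label{eq:proper}
\cW_{n+1}\subseteq p_n\cW_n^*\cap\cW_n^*s_n.
\end{equation}

\begin{lem}\label{lem:limit}
If $\bs$ is everywhere growing and proper, then $X_\bs$ is the intersection of the decreasing sequence of compact sets $\Omega(\cW_n)$.
\end{lem}
\begin{proof}
Let $x\in X_\bs$ and $n\in\N$. Every long enough subword of $x$ occurs in a word of $\cW_N\subseteq\cW_n^*$ for some $N>n$. So $x$ is a limit of points of the closed set $\Omega(\cW_n)$.

Conversely, let $x\in\bigcap_n\Omega(\cW_n)$ and let $w$ occur in $x$. Take $n$ with $\langle\cW_n\rangle\ge|w|$ and a $\cW_{n+1}$-cutting of $x$. By \eqref{eq:proper}, $w$ occurs in a piece or in $s_np_n$. For large $N$, each word of $\cW_N$ is a product of at least two words of $\cW_{n+1}$, and so contains $s_np_n$. Hence $x\in X_\bs$.
\end{proof}

In particular, such a sequence generates the same subshift as its contractions.

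\begin{lem}\label{lem:onto}
An everywhere growing and proper directive sequence can be restricted to subalphabets so that it becomes letter-onto and generates the same subshift.
\end{lem}
\begin{proof}
The set of letters occurring in $\sigma_{[n,N)}(\cA_N)$ decreases with $N$, so it is eventually equal to a non-empty set $\cA'_n$. The letters occurring in $\sigma_n(\cA'_{n+1})$ are exactly those of $\cA'_n$. Thus the restrictions form a letter-onto sequence $\bs'$, which is still everywhere growing and proper. For each $n$ and all large $N$ we have $\Omega(\cW_N(\bs))\subseteq\Omega(\cW_n(\bs'))\subseteq\Omega(\cW_n(\bs))$, and Lemma \ref{lem:limit} gives $X_{\bs'}=X_\bs$.
\end{proof}

\section{Combinatorics on words lemmas}\label{sec:words}

\subsection{Rigid monoids}
Let $M$ be a submonoid of $\cA^*$. Its \emph{basis} is the set of non-empty words of $M$ that are not a product of two non-empty words of $M$. By induction on length, the basis generates $M$. Note that if $S$ is an $M$-cutting of $y$, then $y_{[i,j)}\in M$ for all $i<j$ in $S$, whether consecutive or not.

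\begin{defi}
A submonoid $M\subseteq\cA^*$ is \emph{rigid} if, for every $y\in\cA^\Z$, the union of any two $M$-cuttings of $y$ is an $M$-cutting of $y$.
\end{defi}

\begin{lem}\label{lem:unique}
Let $M$ be rigid, with basis $\cC$. Then every point of $\cA^\Z$ has at most one $\cC$-cutting, and every non-empty word of $M$ is a product of words of $\cC$ in exactly one way.
\end{lem}
\begin{proof}
Let $S$ and $S'$ be $\cC$-cuttings of $y$. Since $S\cup S'$ is an $M$-cutting, an element of $S'\setminus S$ would split a piece of $S$ into two non-empty words of $M$. This is impossible, so $S'\subseteq S$, and $S=S'$ by symmetry. Two different factorizations of a word $w$, repeated periodically, would give two different $\cC$-cuttings of $\cdots ww.ww\cdots$.
\end{proof}

We may therefore speak of the \emph{first factor} and the \emph{last factor} of a non-empty word of $M$; both are elements of $\cC$. The next lemma supplies all the rigid monoids we need. In both cases, being a cutting is a condition on each cut separately, and such a condition survives taking unions.

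\begin{lem}\label{lem:examples}
The following sets are rigid submonoids of $\cA^*$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For a rigid monoid $M$ with basis $\cC$ and for $\cD,\cE\subseteq\cC$, the set $M[\cD,\cE]$ made of $1$ and the non-empty words of $M$ with first factor in $\cD$ and last factor in $\cE$.
\item For $p\in\cA^+$, the set $R(p)=\{w\in\cA^*: \text{$p$ is a prefix of $wp$}\}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The set is a monoid by unique factorization. Let $S_1$ and $S_2$ be $M[\cD,\cE]$-cuttings of $y$. Factorizing their pieces refines each of them to a $\cC$-cutting of $y$, and by Lemma \ref{lem:unique} we get the same cutting $S$ both times. At each element of $S_1\cup S_2$, the piece of $S$ on the right is in $\cD$ and the piece on the left is in $\cE$. So all the pieces of $S_1\cup S_2$ are in $M[\cD,\cE]$.

(ii) If $w,w'\in R(p)$, then $ww'p$ starts with $wp$, which starts with $p$. So $R(p)$ is a monoid. It suffices to show that a cutting $S$ of $y$ is an $R(p)$-cutting if and only if an occurrence of $p$ starts at each element of $S$. If occurrences of $p$ start at $i$ and at $j>i$, then $y_{[i,j)}p$ and $p$ both occur at $i$, so $y_{[i,j)}\in R(p)$. Conversely, let $S$ be an $R(p)$-cutting and $i\in S$, and choose $j\in S$ with $j-i\ge|p|$. Then $p$ is a prefix of $y_{[i,j)}p$, and hence of $y_{[i,j)}$.
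\end{proof}

\subsection{The rigid hull}
The monoid $\cA^*$ is rigid. Any intersection of rigid monoids $M_i$ is rigid, because a $(\bigcap_iM_i)$-cutting is just a set that is an $M_i$-cutting for all $i$. So every $\cW\subseteq\cA^+$ is contained in a smallest rigid monoid $H(\cW)$, which we call its \emph{rigid hull}.

\begin{lem}\label{lem:hull}
Let $\cW\subseteq\cA^+$ and let $\cC$ be the basis of $H(\cW)$. Every element of $\cC$ is the first factor of a word of $\cW$. In particular, $\#\cC\le\#\cW$.
\end{lem}
\begin{proof}
Put $M=H(\cW)$ and let $\cD\subseteq\cC$ be the set of first factors of the words of $\cW$. The monoid $M[\cD,\cC]$ is rigid and contains $\cW$, so it contains $M$. Each $c\in\cC$ is its own first factor, and thus belongs to $\cD$.
\end{proof}

\begin{rem}\label{rem:circular}
Applying the definition to the point $\cdots uv.uv\cdots$ shows that a rigid monoid containing $uv$ and $vu$ contains $u$ and $v$. Its basis is therefore a circular code. It is classical that a morphism is circular exactly when it is fully recognizable; see \cite[Proposition 3.2]{BPR23}. Defining rigidity through bi-infinite words lets us do without that result.
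\end{rem}

\section{Rank of symbolic factors}\label{sec:rank}

\subsection{Making a directive sequence recognizable}
The following proposition is the core of the proof. It involves no contraction and no assumption on the alphabet rank.

\begin{prop}\label{prop:main}
Let $\bs=(\sigma_n\colon\cA_{n+1}^+\to\cA_n^+)_{n\in\N}$ be everywhere growing and proper, with $X_\bs$ aperiodic. Then $X_\bs$ is generated by an everywhere growing, proper and fully recognizable sequence $\bt=(\tau_n\colon\cC_{n+1}^+\to\cC_n^+)_{n\in\N}$ such that $\#\cC_n\le\#\cA_n$ for all $n$.

Moreover, $\cC_0=\cA_0$ and there are morphisms $\chi_n\colon\cA_n^+\to\cC_n^+$, with $\chi_0$ the identity, such that $\tau_n\chi_{n+1}=\chi_n\sigma_n$ and each letter of $\cC_n$ is the first letter of some $\chi_n(a)$.
\end{prop}
\begin{proof}
Let $\cW_n=\cW_n(\bs)$, let $M_n=H(\cW_n)$, and let $\cC_n$ be the basis of $M_n$. Thus $M_0=\cA_0^*$ and $\cC_0=\cA_0$. Lemma \ref{lem:hull} gives $\#\cC_n\le\#\cW_n\le\#\cA_n$. Since $\cW_{n+1}\subseteq\cW_n^*\subseteq M_n$, we have $M_{n+1}\subseteq M_n$.

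Regard $\cC_n$ as an alphabet, and let $\iota_n\colon\cC_n^+\to M_n\setminus\{1\}$ send each letter to the word that it is. This morphism is bijective by Lemma \ref{lem:unique}, so we can define
\[
\tau_n=\iota_n^{-1}\iota_{n+1}
\qquad\text{and}\qquad
\chi_n=\iota_n^{-1}\sigma_{[0,n)}.
\]
Then $\tau_{[0,n)}=\iota_n$, so $\cW_n(\bt)=\cC_n$, and $\tau_n\chi_{n+1}=\iota_n^{-1}\sigma_{[0,n+1)}=\chi_n\sigma_n$. The assertion about first letters is Lemma \ref{lem:hull}. Four properties remain to be checked. Let $p_n$ and $s_n$ be as in \eqref{eq:proper}.

\smallskip
\emph{$\bt$ is fully recognizable.}
The morphism $\tau_n$ is injective. Given $z\in\cC_n^\Z$, let $f(i)$ be the position at which the image of $z_i$ starts in $\iota_n(z)$. The map $f\colon\Z\to\Z$ is strictly increasing, and it sends $\tau_n(\cC_{n+1})$-cuttings of $z$ to $\cC_{n+1}$-cuttings of $\iota_n(z)$. By Lemma \ref{lem:unique} there is at most one of the latter, hence at most one of the former.

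\smallskip
\emph{$\bt$ is proper.}
Let $d$ be the first factor of $p_n$ and $e$ the last factor of $s_n$ in $M_n$. By \eqref{eq:proper}, the rigid monoid $M_n[\{d\},\{e\}]$ contains $\cW_{n+1}$. It therefore contains $M_{n+1}$. So $\tau_n(c)$ starts with $d$ and ends with $e$ for every $c\in\cC_{n+1}$.

\smallskip
\emph{$\bt$ is everywhere growing.}
By \eqref{eq:proper}, the rigid monoid $R(p_n)$ contains $\cW_{n+1}$. It therefore contains $M_{n+1}$, and in particular all the powers of any $c\in\cC_{n+1}$. So $p_n$ is a prefix of $ccc\cdots$. If $\langle\cC_n\rangle$ did not tend to infinity, some word $c$ would belong to $\cC_{n+1}$ for infinitely many $n$. As $|p_n|\to\infty$, every power of $c$ would occur in some $p_n\in\cW_n$. The periodic point $\cdots cc.cc\cdots$ would then lie in $X_\bs$, which is excluded.

\smallskip
\emph{$\bt$ generates $X_\bs$.}
Each word of $\cC_n$ is a prefix of a word of $\cW_n$, so $X_\bt\subseteq X_\bs$. On the other hand, $\cW_n\subseteq\cC_n^*$ gives $\Omega(\cW_n)\subseteq\Omega(\cC_n)$, so $X_\bs\subseteq X_\bt$ by Lemma \ref{lem:limit}.
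\end{proof}

\begin{rem}
Properness is what keeps the hulls from collapsing. For the Thue--Morse substitution $\mu\colon a\mapsto ab,\ b\mapsto ba$, Remark \ref{rem:circular} and induction show that $H(\{\mu^n(a),\mu^n(b)\})=\{a,b\}^*$ for every $n$.
\end{rem}

\subsection{Rank of factors of $\cS$-adic subshifts}\label{subsec:subshifts}
The detailed form of Theorem \ref{theo:main} uses a notion from \cite{Esp23}. Let $\bs$ and $\bt$ be directive sequences with alphabets $(\cA_n)$ and $(\cC_n)$. A \emph{factor} $\bp\colon\bs\to\bt$ consists of morphisms $\phi_0\colon\cA_1^+\to\cC_0^+$ and $\phi_n\colon\cA_n^+\to\cC_n^+$, $n\ge1$, satisfying $\phi_0=\tau_0\phi_1$ and $\phi_n\sigma_n=\tau_n\phi_{n+1}$ for $n\ge1$. It is \emph{proper} or \emph{letter-onto} if all the $\phi_n$ are.

\begin{maintheo}
Let $\bs$ be an everywhere growing and proper directive sequence of alphabet rank $K$, and let $\pi\colon X_\bs\to Y$ be a factor map onto an aperiodic subshift. Then $Y$ is generated by a letter-onto, everywhere growing, proper and fully recognizable sequence $\bt$ of alphabet rank at most $K$.

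If $\bs$ is letter-onto, there are in addition a contraction $\bs'$ of $\bs$ and a proper, letter-onto factor $\bp\colon\bs'\to\bt$ such that $\pi(\sigma'_0(x))=\phi_0(x)$ for all $x\in X_{\bs'}^{(1)}$ and $|\sigma'_0(a)|=|\phi_0(a)|$ for all letters $a$.
\end{maintheo}
\begin{proof}
By Lemma \ref{lem:onto} we may assume that $\bs$ is letter-onto. Let $\cB$ be the set of letters occurring in $Y$, and let $\psi\colon\cA_0^{2r+1}\to\cB$ be a local code for $\pi$. It extends $\pi$ to a continuous map $\bar\pi\colon\cA_0^\Z\to\cB^\Z$ commuting with $T$. By \eqref{eq:proper}, $\sigma_{[0,m)}$ is $(r+1)$-proper for large $m$. After contracting the first $m$ morphisms, we may assume that $\sigma_0$ is $(r+1)$-proper.

Let $u$ and $v$ be the common prefix and the common suffix of length $r$ of the words $\sigma_0(a)$. Define $\rho(a)\in\cB^+$ by applying $\psi$ to the successive subwords of length $2r+1$ of $v\sigma_0(a)u$. The first and the last of these subwords do not depend on $a$, so the morphism $\rho\colon\cA_1^+\to\cB^+$ is proper. By construction,
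\begin{equation}\label{eq:rho}
|\rho(a)|=|\sigma_0(a)|\ \text{ for } a\in\cA_1,
\qquad
\rho(x)=\bar\pi(\sigma_0(x))\ \text{ for } x\in\cA_1^\Z.
\end{equation}
So $\tilde\bs=(\rho,\sigma_1,\sigma_2,\dots)$ is everywhere growing and proper, and $\bar\pi$ maps $\Omega(\cW_n(\bs))$ onto $\Omega(\cW_n(\tilde\bs))$ for $n\ge1$. Continuous maps commute with decreasing intersections of compact sets, so Lemma \ref{lem:limit} gives $X_{\tilde\bs}=\bar\pi(X_\bs)=Y$. In particular $Y\subseteq\Omega(\rho(\cA_1))$, so $\rho$ is letter-onto.

Apply Proposition \ref{prop:main} to $\tilde\bs$. We obtain morphisms $\chi_n$ and an everywhere growing, proper and fully recognizable sequence $\bt$, of alphabet rank at most $K$, that generates $Y$. Since $\tau_n\chi_{n+1}=\chi_n\tilde\sigma_n$ is a composition of letter-onto morphisms, $\tau_n$ is letter-onto. This proves the first assertion.

For the second, take $\bs'=(\sigma_0\sigma_1,\sigma_2,\sigma_3,\dots)$, $\phi_0=\rho\sigma_1$, and $\phi_n=\chi_n\sigma_n$ for $n\ge1$. These morphisms are letter-onto, and they are proper because the $\sigma_n$ are. We have $\tau_0\phi_1=\tau_0\chi_1\sigma_1=\rho\sigma_1=\phi_0$ and, for $n\ge1$,
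\[
\phi_n\sigma'_n=\chi_n\sigma_n\sigma_{n+1}=\tau_n\chi_{n+1}\sigma_{n+1}=\tau_n\phi_{n+1}.
\]
So $\bp\colon\bs'\to\bt$ is a factor, and the two identities for $\phi_0$ follow from \eqref{eq:rho}.
\end{proof}

We finish with the consequence for topological rank, which is the only place where Theorem \ref{theo:DDMP} is used.

\begin{maincor}
Let $X$ be a minimal subshift of topological rank $K$ and let $Y$ be an aperiodic subshift factor of $X$. Then $Y$ has topological rank at most $K$.
\end{maincor}
\begin{proof}
By Theorem \ref{theo:DDMP} we may assume that $X=X_\bs$, where $\bs$ is proper, primitive and of alphabet rank at most $K$. Primitivity implies that $\bs$ is letter-onto. As $X$ is infinite, every $\cA_n$ has at least two letters, so primitivity also implies that $\bs$ is everywhere growing. Let $\tilde\bs$, $\bt$ and $\chi_n$ be as in the previous proof; $\tilde\bs$ is primitive because $\rho$ is letter-onto. By Theorem \ref{theo:DDMP}, it is enough to show that $\bt$ is primitive.

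Fix $n$ and choose $m>n$ such that $\tilde\sigma_{[n,m)}$ is positive. Then $\eta=\chi_n\tilde\sigma_{[n,m)}$ is positive too. Let $N>m$ and $c\in\cC_N$. Since $c$ is the first letter of some $\chi_N(a)$, the word $\tau_{[n,N)}(c)$ is a prefix of
\[
\tau_{[n,N)}\chi_N(a)=\eta(\tilde\sigma_{[m,N)}(a)).
\]
As $\bt$ is everywhere growing, for large $N$ all these prefixes are longer than all the words $\eta(b)$, $b\in\cA_m$. Each of them then starts with some $\eta(b)$, and so contains every letter of $\cC_n$.
\end{proof}

\end{document}
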